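\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\F{\mathbb{F}}
\def\FF{\mathbf{F}}
\def\CC{\mathbf{C}}
\newcommand{\Jac}{\mathrm{Jac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dimension zero divisors without the Riemann hypothesis]
{On counting dimension zero divisors over $\F_q$ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a function field of genus $g\geq 2$ over $\F_q$. A theorem of Ballet, Ritzenthaler and Rolland bounds from below the number of its divisor classes of degree $g-k$ and dimension zero. We give a short proof, with the same constants, which does not use the Riemann hypothesis. It rests on one division of polynomials and on the fact that the degree of an endomorphism is nonnegative. We also show by an example that the additive term of the original bound has to be dropped when $k=g$.
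\end{abstract}

\maketitle

\section{Introduction}

Let $\FF/\F_q$ be a function field in one variable, with exact field of constants $\F_q$, genus $g$ and class number $h$. A divisor has \emph{dimension zero} when its Riemann-Roch space is trivial, that is, when no effective divisor is equivalent to it. Its degree is then $g-k$ for some $k\geq 1$. Over an algebraically closed field a general class of such a degree has dimension zero. Over $\F_q$ there are only $h$ classes of each degree, and all of them may be effective.

Ballet and Le Brigand \cite{balb} showed that this does not happen for $k=1$ when $q\geq 4$ and $g\geq 2$. The main theorem of Ballet, Ritzenthaler and Rolland \cite[Th.~3.3]{brr} extends this to other values of $k$ and $q$, and bounds the number of classes of dimension zero. Their proof starts from the duality formula between the numbers of effective divisors of degrees $n$ and $2g-2-n$. Summing it gives an identity for the Zeta function, quoted from Lachaud and Martin-Deschamps \cite{lamd} and from Niederreiter and Xing \cite{nixi}. This identity is evaluated at $q^{-1/2}$, and the Riemann hypothesis turns it into an inequality. The recent survey \cite{bako} takes the same route for $k=1$, and we know of no other.

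In this note we remove two ingredients of that proof. The first is the Riemann hypothesis. The absolute values of the zeros of the $L$-polynomial play no role: up to a square factor, its values at rational numbers are degrees of endomorphisms, so they are nonnegative (Lemma \ref{sign}). The second is the duality formula, together with its summation. It is enough to observe that a quotient of palindromic polynomials is palindromic (Theorem \ref{main}).

The quotient we use and the choice of the point $q^{-1/2}$ come from \cite{lamd} and \cite[Lemmas 3 and 6]{nixi}, and inequality (\ref{sum}) below is that of \cite{nixi}. Reading a sign from a degree is the idea behind Hasse's bound for elliptic curves \cite{hass}, and Lemma \ref{sign} is classical. Our contribution is the shorter derivation from this weaker input. We also correct the statement at one point. For $k=g$ the bound of \cite{brr} is false in general (Proposition \ref{counter}), although the existence assertion is true. Everything else in the theorem is proved as stated there.

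The paper is arranged as follows. Section \ref{prelim} fixes the notation and states the textbook facts we use. Section \ref{exist} contains the whole proof. The last two sections are complements: Section \ref{part} deals with the degree $0$ and with the $p$-rank, and Section \ref{dens} with the density of dimension zero divisors.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $g\geq 2$. We write $\CC$ for the smooth projective curve with function field $\FF$, and $\pi$ for the Frobenius endomorphism of its Jacobian $\Jac(\CC)$. The \emph{degree} of an endomorphism of $\Jac(\CC)$ is its degree as a finite morphism if it is an isogeny, and $0$ otherwise.

Let $A_n$ be the number of effective divisors of degree $n$. Thus $A_0=1$, and $A_n=0$ for $n<0$. Let $h_{n,0}$ be the number of classes of degree $n$ and dimension zero. There are $h$ classes of each degree, because $\FF$ has a divisor of degree one \cite[Cor.~V.1.11]{stic}. Each class of positive dimension contains an effective divisor, so
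\begin{equation}\label{count}
h_{n,0}\geq h-A_n, \qquad h_{0,0}=h-1.
\end{equation}

A polynomial $P$ of degree $d$ is \emph{palindromic} if $u^dP(1/u)=P(u)$, that is, if its list of coefficients reads the same in both directions.

\subsection{Classical results on the Zeta function}
The Riemann-Roch theorem gives a polynomial $L(t)=\sum a_it^i\in\mathbb{Z}[t]$ of degree $2g$ such that
\begin{equation}\label{zeta}
\begin{gathered}
\sum_{n\geq 0}A_nt^n=\frac{L(t)}{(1-t)(1-qt)},\\
L(t)=q^gt^{2g}L\Bigl(\frac{1}{qt}\Bigr),\qquad L(1)=h
\end{gathered}
\end{equation}
(see \cite[Th.~V.1.15]{stic}). Moreover, $L$ is the reciprocal of the characteristic polynomial of $\pi$. This means that, for all integers $a\neq 0$ and $b$,
\begin{equation}\label{degree}
a^{2g}L(b/a)=\deg(a-b\pi)
\end{equation}
(see \cite[\S 12]{milav} and \cite[\S 11]{miljv}). Identity (\ref{degree}) is Weil's trace formula. Its proof uses neither the Riemann hypothesis nor the positivity theorems (Castelnuovo's inequality, positivity of the Rosati involution) from which Weil deduced it.

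\section{On the number of dimension zero divisors}\label{exist}

\subsection{A sign given by the Jacobian}

\begin{lemma}\label{sign}
We have $L(t)\geq 0$ for every real number $t$.
\end{lemma}

\begin{proof}
For rational $t$ this follows from (\ref{degree}), since a degree is nonnegative. The general case follows by continuity.
\end{proof}

\subsection{Main result}
Let $k\geq 1$ be an integer. Put $\epsilon=1$ if $k=1$ and $\epsilon=2$ if $k\geq 2$, and put $c=(\sqrt q-1)^2/\sqrt q$. The constants of \cite{brr} are
$$C_q=\epsilon c,\qquad l_q(k)=C_q\,q^{k/2},\qquad \Delta_q=\frac{2}{\epsilon}\,q^{(g-k)/2}.$$

\begin{theorem}\label{main}
If $k\neq g$, then
\begin{equation}\label{bound}
h_{g-k,0}\geq h\left(1-\frac{1}{l_q(k)}\right)+\Delta_q.
\end{equation}
If $k=g$, the same inequality holds without the term $\Delta_q$. In both cases, $\FF$ has a dimension zero divisor of degree $g-k$ whenever $k\geq -2\log_q(C_q)$.
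\end{theorem}

\begin{proof}
Consider
\begin{equation}\label{Q}
Q(u)=\frac{q^{g/2}L(u/\sqrt q)-hu^g}{(1-u/\sqrt q)(1-u\sqrt q)}.
\end{equation}
By (\ref{zeta}), the numerator is palindromic of degree $2g$ and vanishes at $\sqrt q$, hence also at $1/\sqrt q$. The denominator is palindromic too, so $Q$ is a palindromic polynomial of degree $2g-2$. The term $hu^g$ does not affect the expansion of $Q$ below degree $g$. Hence, for $1\leq j\leq g$, the coefficient of $u^{g-j}$ is $q^{j/2}A_{g-j}$, and $j=1$ gives the middle coefficient. Adding all the coefficients and using Lemma \ref{sign}, we get
\begin{equation}\label{sum}
q^{1/2}A_{g-1}+2\sum_{j=2}^{g}q^{j/2}A_{g-j}
=Q(1)=\frac{h-q^{g/2}L(q^{-1/2})}{c}\leq\frac hc .
\end{equation}

Suppose that $k\neq g$. Keep only the terms containing $A_{g-k}$ and $A_0=1$ (if $k>g$, then $A_{g-k}=0$). Division by $\epsilon q^{k/2}$ gives
$$A_{g-k}+\Delta_q\leq \frac{h}{l_q(k)},$$
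and (\ref{bound}) follows from (\ref{count}). If $k=g$, the term containing $A_0$ gives $1\leq h/l_q(g)$, which is (\ref{bound}) without $\Delta_q$.

Finally, the condition $k\geq -2\log_q(C_q)$ means that $l_q(k)\geq 1$. For $k\neq g$ we then have $h_{g-k,0}\geq\Delta_q>0$. For $k=g$, the number $l_q(g)=2(\sqrt q-1)^2q^{(g-1)/2}$ is twice an algebraic integer, so it is not $1$. Thus $h\geq l_q(g)>1$ and $h_{0,0}>0$.
\end{proof}

The function $l_q$ is increasing. We have $l_2(5)>1$, $l_3(2)>1$, and $l_q(1)=(\sqrt q-1)^2\geq 1$ for $q\geq 4$. So we recover \cite[Cor.~3.4]{brr}.

\begin{corollary}
The field $\FF$ has a dimension zero divisor of degree $g-k$ for every $k\geq 5$ if $q=2$, for every $k\geq 2$ if $q=3$, and for every $k\geq 1$ if $q\geq 4$.
\end{corollary}

\begin{remark}
The Riemann hypothesis implies Lemma \ref{sign}, so a reader who takes it for granted does not need the Jacobian. For $g\geq 2$, however, nonnegativity is a much weaker property. For every integer $a$, the polynomial $(1-at+qt^2)^2(1+qt^2)^{g-2}$ satisfies the functional equation and is nonnegative on the real line. Its zeros all lie on the circle $|t|=q^{-1/2}$ only when $|a|\leq 2\sqrt q$.
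\end{remark}

\section{Particular cases: the degrees $0$ and $\gamma-1$}\label{part}

\subsection{The degree $0$}
In \cite[Th.~3.3]{brr}, inequality (\ref{bound}) is asserted for $g\geq 3$ and all $k$ with $l_q(k)\geq 1$, including $k=g$. In that case the argument given there uses the term $A_0$ twice, once as $A_{g-k}$ and once to produce $\Delta_q$. The next example shows that the exception in Theorem \ref{main} is necessary.

\begin{proposition}\label{counter}
The plane quartic over $\F_3$ with affine equation
$$(x^2+y^2+1)^2=x^3-x-1$$
is smooth, of genus $3$ and class number $4$. For $k=g=3$ we have $l_3(3)\geq 1$, and (\ref{bound}) fails.
\end{proposition}

\begin{proof}
Put $v=x^2+y^2+1$ and write $\F_9=\F_3(i)$ with $i^2=-1$. At an affine singular point, the partial derivatives give $xv=-1$ and $yv=0$. Then $y=0$ and $x^3+x+1=0$. The equation of the curve becomes $v^2=x+1$, so $x^3+x^2-1=0$. The difference of these two cubics is $(x+1)^2$, but $-1$ is a root of neither. The points at infinity are $(X:Y:Z)=(1:\pm i:0)$, where the derivative of the homogeneous equation with respect to $Z$ is $-X^3\neq 0$. So the quartic is smooth, of genus $3$.

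There is no affine point over $\F_9$. Indeed, a nonzero element of $\F_9$ is a square exactly when its norm is $1$. For $x=a+bi$ with $a,b\in\F_3$, the element $x^3-x-1=-1+bi$ has norm $1+b^2$, which forces $b=0$ and $v=\pm i$. Then $y^2=\pm i-(a^2+1)$ has norm $2$, which is impossible. Hence $A_1=0$ and $A_2=1$, and (\ref{zeta}) gives $L(t)\equiv 1-4t+4t^2 \pmod{t^3}$.

The quartic covers the elliptic curve $v^2=x^3-x-1$, which has a single rational point and hence $L$-polynomial $1-3t+3t^2$. In a covering of curves, the $L$-polynomial of the base divides that of the cover (see \cite{aupe}). The congruence above and the functional equation now determine the other factor:
$$L(t)=(1-3t+3t^2)(1-t-2t^2-3t^3+9t^4).$$
Thus $h=4$ and $h_{0,0}=3$. Since $l_3(3)=24-12\sqrt3>3$, the right-hand side of (\ref{bound}) exceeds $4\cdot\frac23+1>3$.
\end{proof}

\subsection{The degree $\gamma-1$}
Let $p$ be the characteristic and $\gamma$ the $p$-rank of $\FF$. By \cite{mani}, $\gamma$ is the degree of $L$ modulo $p$. The following result is \cite[Prop.~4.3]{brr}. We reach the same final congruence as that paper, but reducing modulo $p$ at the start avoids its explicit formula for $A_n$.

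\begin{proposition}
The field $\FF$ has a dimension zero divisor of degree $\gamma-1$.
\end{proposition}

\begin{proof}
All congruences are modulo $p$. A class of dimension $d\geq 1$ contains $1+q+\dots+q^{d-1}\equiv 1$ effective divisors, so $h_{n,0}\equiv h-A_n$. By (\ref{zeta}), $A_n\equiv\sum_{i\leq n}a_i$ and $h=\sum_i a_i$. Therefore $h_{\gamma-1,0}\equiv\sum_{i\geq\gamma}a_i\equiv a_\gamma\not\equiv 0$.
\end{proof}

\section{On the density of dimension zero divisors}\label{dens}

By Theorem \ref{main}, a uniformly chosen class of degree $g-k$ has dimension zero with probability at least $1-1/l_q(k)$. This is \cite[Prop.~5.1]{brr}. Since Lemma \ref{sign} holds on the whole real line, we may also evaluate $Q$ away from $u=1$, which is better for large $k$.

\begin{proposition}\label{density}
For $k\geq 2$ we have $A_{g-k}\leq 11\,k\,q^{-k}h$. Hence a uniformly chosen class of degree $g-k$ has dimension zero with probability at least $1-11\,k\,q^{-k}$.
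\end{proposition}

\begin{proof}
The coefficients of $Q$ are nonnegative. Put $u=t\sqrt q$ in (\ref{Q}), with $1/q<t<1$, and keep only the term in $u^{g-k}$. The denominator of (\ref{Q}) is negative there, so Lemma \ref{sign} gives
$$A_{g-k}\leq\frac{h\,t^k}{(1-t)(qt-1)}.$$
Take $t=(1+1/k)/q$. Then $t^k\leq e\,q^{-k}$, $1-t\geq 1/4$ and $qt-1=1/k$. Since $4e<11$, the result follows.
\end{proof}

\begin{remark}
A bound of similar shape, with a factor $g$ in place of $k$, is due to Cascudo, Cramer and Xing \cite{ccx}. For $k=g$, Proposition \ref{density} reads $h\geq q^g/(11g)$, which has the order of magnitude of the class number bound of \cite{lamd}. On the other hand, (\ref{bound}) for $k=g$ is equivalent to $h\geq 2l_q(g)$, and $2l_q(g)<4q^{(g+1)/2}$. So (\ref{bound}) remains true for $k=g$ whenever $q^{(g-1)/2}\geq 44g$ (compare \cite[Rem.~3.5]{brr}). Failures such as that of Proposition \ref{counter} are thus confined to finitely many pairs $(q,g)$ with $g\geq 3$.
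\end{remark}

\begin{thebibliography}{10}

\bibitem{aupe}
Yves Aubry and Marc Perret.
\newblock Divisibility of zeta functions of curves in a covering.
\newblock {\em Archiv der Mathematik}, 82:205--213, 2004.

\bibitem{bako}
St\'ephane Ballet and Mahdi Koutchoukali.
\newblock On the non-special divisors in algebraic function fields defined over $\F_q$.
\newblock arXiv:2411.01967, 2024.

\bibitem{balb}
St\'ephane Ballet and Dominique Le~Brigand.
\newblock On the existence of non-special divisors of degree $g$ and $g-1$ in algebraic function fields over $\F_q$.
\newblock {\em Journal of Number Theory}, 116:293--310, 2006.

\bibitem{brr}
St\'ephane Ballet, Christophe Ritzenthaler, and Robert Rolland.
\newblock On the existence of dimension zero divisors in algebraic function fields defined over $\F_q$.
\newblock arXiv:0906.5216, 2009. Statements and numbering refer to this version.

\bibitem{ccx}
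Ignacio Cascudo, Ronald Cramer, and Chaoping Xing.
\newblock Torsion limits and Riemann-Roch systems for function fields and applications.
\newblock arXiv:1207.2936, 2012.

\bibitem{hass}
Helmut Hasse.
\newblock Zur Theorie der abstrakten elliptischen Funktionenk\"orper III.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 175:193--208, 1936.

\bibitem{lamd}
Gilles Lachaud and Mireille Martin-Deschamps.
\newblock Nombre de points des jacobiennes sur un corps fini.
\newblock {\em Acta Arithmetica}, 56(4):329--340, 1990.

\bibitem{mani}
Yuri Manin.
\newblock The Hasse-Witt matrix of an algebraic curve.
\newblock {\em Izvestiya Akademii Nauk SSSR. Seriya Matematicheskaya}, 25:153--172, 1961.

\bibitem{milav}
James Milne.
\newblock Abelian varieties.
\newblock In G.~Cornell and J.~Silverman, editors, {\em Arithmetic Geometry}, pages 103--150. Springer, 1986.

\bibitem{miljv}
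James Milne.
\newblock Jacobian varieties.
\newblock In G.~Cornell and J.~Silverman, editors, {\em Arithmetic Geometry}, pages 167--212. Springer, 1986.

\bibitem{nixi}
Harald Niederreiter and Chaoping Xing.
\newblock Low-discrepancy sequences and global function fields with many rational places.
\newblock {\em Finite Fields and Their Applications}, 2:241--273, 1996.

\bibitem{stic}
Henning Stichtenoth.
\newblock {\em Algebraic Function Fields and Codes}.
\newblock Springer, 1993.

\end{thebibliography}
\end{document}
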